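\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Zeros of the mean-field Ising polynomials\\ at complex temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $N$ and every complex $w\ne\pm1$ with $|w|\ge1$, we show that the Ising partition function $\sum_n\binom Nn u^nw^{n(N-n)}$ of the complete graph has no nontrivial zero in an explicit annulus, which is optimal as $N\to\infty$. This proves a separation conjecture of Sokal for the central zeros. We prove it for all zeros when $|w|\ge\sqrt2$ or $w^2$ is real, but we do not settle the remaining cases. We also prove in full the conjecture of Brown, Dilcher and Manna that $\sum_n\binom Nn y^{n(n-1)/2}$ has exactly $\lfloor N/2\rfloor$ negative zeros.
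\end{abstract}

\section{Introduction and main results}

Consider a random graph on $N$ vertices whose edges are absent independently with probability $y$. A given set of $n$ vertices contains no edge with probability $y^{n(n-1)/2}$, so the expected independence polynomial of the graph is
\begin{equation}\label{P}
P_N(x,y)\;=\;\sum_{n=0}^N\binom Nn x^n\,y^{n(n-1)/2}.
\end{equation}
A change of variables turns it into the partition function of the Ising model on the complete graph, with fugacity $u$ and weight $w$ for each pair of opposite spins:
\begin{equation}\label{Z}
Z_N(u,w)\;=\;\sum_{n=0}^N\binom Nn u^n\,w^{n(N-n)}\;=\;P_N(uw^{N-1},w^{-2}).
\end{equation}
The first few of these polynomials are
\begin{align*}
Z_2&=1+2wu+u^2,\\
Z_3&=1+3w^2u+3w^2u^2+u^3,\\
Z_4&=1+4w^3u+6w^4u^2+4w^3u^3+u^4.
\end{align*}
They are palindromic in $u$. Hence their zeros are invariant under $u\mapsto1/u$, and $u=-1$ is a zero whenever $N$ is odd.

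For positive $w$ the location of the zeros is classical. In the ferromagnetic case $0<w\le1$, the Lee--Yang theorem \cite{LY} states that all zeros of $Z_N(\cdot,w)$ lie on the unit circle. In the antiferromagnetic case $w>1$, they are negative and simple, see \cite{BDM13,Sokal}. Their limit distributions in the two cases are described by Kabluchko \cite{K22,K25}.

Much less is known for complex parameters. For $y\ne0$, list the zeros $x_1,\dots,x_N$ of $P_N(\cdot,y)$ with multiplicities, in order of nondecreasing modulus. Sokal \cite{Sokal} conjectured that, for every complex $|w|>1$, the zeros of $Z_N(\cdot,w)$ are separated in modulus by a factor at least $|w|^2$. We write this in the strict form
\begin{equation}\label{S}
|x_k|\;<\;|y|\,|x_{k+1}|,\qquad k=1,\dots,N-1,
\end{equation}
for $0<|y|<1$. As $N\to\infty$, the polynomials $P_N(x/N,y)$ converge to the deformed exponential function
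\[
F(x,y)\;=\;\sum_{n\ge0}y^{n(n-1)/2}\,\frac{x^n}{n!},
\]
so \eqref{S} strengthens Sokal's conjectures that the zeros of $F(\cdot,y)$ are simple and have distinct moduli. Dyachenko \cite{Dy} proved these for negative and for purely imaginary $y$. Very recently, Xie and Zhang \cite{XZ} proved the analogue of \eqref{S} for $F$ in the whole disc, by saddle point analysis and explicit numerical estimates. Their theorem concerns the limit function and does not imply \eqref{S} for finite $N$.

All our results hold for every $N$. The first one is an antiferromagnetic counterpart of the Lee--Yang theorem, valid at every complex temperature.

\begin{theorem}\label{T1}
Let $N\ge2$, and let $w\ne\pm1$ be a complex number with $|w|\ge1$.
\begin{enumerate}
\item[(a)] If $N$ is even, then $Z_N(\cdot,w)$ has no zero in the annulus $|w|^{-1}\le|u|\le|w|$.
\item[(b)] If $N$ is odd, then its only zero in the annulus $|w|^{-2}\le|u|\le|w|^2$ is $u=-1$, and this zero is simple.
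\end{enumerate}
In particular, \eqref{S} holds for $k=\lfloor N/2\rfloor$ and $k=\lceil N/2\rceil$ whenever $0<|y|\le1$ and $y\ne1$.
\end{theorem}

The proof is given in Subsection \ref{sec:T1}. We fix $u$ and regard $Z_N$ as a polynomial in $1/w$. After normalization, $Z_{N-2}$ is then a polar derivative of $Z_N$, so that zero-free discs pass from $N$ to $N-2$ by a theorem of Laguerre. The induction starts at $N=\infty$, where the polynomial becomes a theta function whose zeros are given by Jacobi's triple product. The same limit shows that neither annulus can be enlarged uniformly in $N$, see Subsection \ref{sec:asym}.

Taking $|u|=1$, we can also locate the zeros in the temperature variable, known as Fisher zeros.

\begin{corollary}\label{C1}
Let $N\ge2$ and $|u|=1$, with $u\ne-1$ if $N$ is odd. Then all zeros of $Z_N(u,\cdot)$ lie in the open unit disc, except for the zero $w=-u$ which occurs when $N$ is even and $u=\pm1$.
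\end{corollary}

Our second theorem deals with all the zeros, for a smaller set of parameters.

\begin{theorem}\label{T2}
Suppose that $0<|y|\le\frac12$ or that $-1\le y<0$. Then \eqref{S} holds for every $N\ge2$ and every $k$.
\end{theorem}

The first case is proved in Section \ref{sec:half}, where we show that the zeros of $P_N$ and $P_{N-1}$ interlace in modulus. The second case is proved in Subsection \ref{sec:neg}. It uses the splitting into even and odd parts on which Dyachenko's work \cite{Dy} is also based. Theorems \ref{T1} and \ref{T2} fall short of Sokal's full conjecture: they do not cover the non-central values of $k$ when $y$ is nonreal and $\frac12<|y|<1$.

The last result concerns the sparse polynomials
\[
f_N(y)\;=\;P_N(1,y)\;=\;\sum_{n=0}^N\binom Nn y^{n(n-1)/2},
\]
which give the expected number of independent sets. They were studied by Brown, Dilcher and Manna \cite{BDM12,BDM13}, and later by Dilcher and Ulas \cite{DU}. By Descartes' rule of signs, $f_N$ has at most $\lfloor N/2\rfloor$ negative zeros, and Brown, Dilcher and Manna conjectured that this bound is always attained. We prove a slightly more general statement.

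\begin{theorem}\label{T3}
For every $N\ge2$ and every real $x\ge1$, the polynomial $P_N(x,\cdot)$ has exactly $\lfloor N/2\rfloor$ real zeros, all negative and simple. For $x=1$, exactly $\lfloor N/4\rfloor$ of them lie in $(-1,0)$.
\end{theorem}

The proof, in Subsection \ref{sec:T3}, follows the argument of $P_N(ix,r)$ as $r$ runs through the antiferromagnetic range $r<1$ and then through the ferromagnetic range $r>1$.

\section{The case $|w|\ge1$}

\subsection{Proof of Theorem \ref{T1}}\label{sec:T1}

We need the following form of Laguerre's theorem on polar derivatives, see \cite[\S13]{Marden}.

\begin{lemma}\label{Lag}
Let $d\ge1$, let $Q$ be a polynomial of degree at most $d$ without zeros in the disc $|q|<R$, and put $\widetilde Q(q)=Q(q)-qQ'(q)/d$. If $|q|\le R$ and $Q(q)\ne0$, then
\[
\Re\frac{\widetilde Q(q)}{Q(q)}\;\ge\;\frac12 .
\]
In particular, $\widetilde Q$ has no zero in $|q|<R$.
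\end{lemma}

\begin{proof}
We have $qQ'(q)/Q(q)=\sum_j q/(q-q_j)$, where the sum runs over the at most $d$ zeros of $Q$. Since $|q|\le|q_j|$, each term has real part at most $\frac12$.
\end{proof}

Fix $\eps\in\{0,1\}$ and $u\ne0$, and write $N=2M+\eps$. For $m\in\Z$, set
\[
e_m=m(m+\eps)\qquad\text{and}\qquad \chi_m=\frac{u^{m+\eps}+u^{-m}}{(1+u)^\eps}\,.
\]
Both are invariant under $m\mapsto-m-\eps$. Moreover, $\chi_m$ is a Laurent polynomial in $u$, so it is also defined at $u=-1$. For $m\ge0$, it is a sum of $\nu_m$ terms $\pm u^j$ with $|j|\le m$, where $\nu_m=2$ if $\eps=0$ and $\nu_m=2m+1$ if $\eps=1$. Therefore
\begin{equation}\label{chi}
|\chi_m|\;\le\;\nu_m\,R^{-(1+\eps)m}\quad\text{for }m\ge0,\qquad\text{where } R=\min\big(|u|,|u|^{-1}\big)^{1/(1+\eps)}\le1.
\end{equation}
Finally, define
\[
Q_M(q)\;=\;\frac12\sum_{m=-M-\eps}^{M}c_{M,m}\,\chi_m\,q^{e_m},\qquad
c_{M,m}=\frac{M!\,(M+\eps)!}{(M-m)!\,(M+\eps+m)!}\,,
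\]
with $c_{M,m}=0$ outside the range of summation. This is a polynomial in $q$ of degree at most $e_M$.

\begin{proposition}\label{rep}
For $M\ge1$ and $w\ne0$, one has
\begin{gather}
Z_N(u,w)\;=\;\binom NM(1+u)^\eps\,u^M\,w^{e_M}\,Q_M(1/w),\label{ZQ}\\
Q_{M-1}(q)\;=\;Q_M(q)-\frac{q\,Q_M'(q)}{e_M}\,.\label{polar}
\end{gather}
Moreover, locally uniformly in $|q|<1$ and $u\ne0$,
\begin{equation}\label{theta}
\lim_{M\to\infty}Q_M(q)\;=\;\prod_{j\ge1}(1-q^{2j})(1+uq^{2j-1+\eps})(1+u^{-1}q^{2j-1+\eps}).
\end{equation}
\end{proposition}

\begin{proof}
For $n=M-m$, we have $\binom Nn=\binom NM c_{M,m}$ and
\begin{equation}\label{quad}
n(N-n)\;=\;(M-m)(M+\eps+m)\;=\;e_M-e_m .
\end{equation}
Substituting this into \eqref{Z} and averaging over the reflection $m\mapsto-m-\eps$ gives \eqref{ZQ}. By \eqref{quad}, we also have $c_{M-1,m}=(1-e_m/e_M)\,c_{M,m}$, which is \eqref{polar}.

Next, $0\le c_{M,m}\le1$, and $c_{M,m}\to1$ as $M\to\infty$ for each fixed $m$. By \eqref{chi} and dominated convergence, $Q_M(q)$ converges locally uniformly to $\frac12\sum_{m\in\Z}\chi_mq^{e_m}$. For $u\ne-1$ and $q\ne0$, this limit equals
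\[
(1+u)^{-\eps}\sum_{m\in\Z}(q^\eps/u)^m\,q^{m^2}.
\]
Jacobi's triple product identity
\[
\sum_{m\in\Z}z^mq^{m^2}\;=\;\prod_{j\ge1}(1-q^{2j})(1+zq^{2j-1})(1+z^{-1}q^{2j-1})
\]
now gives \eqref{theta}. The cases $u=-1$ and $q=0$ follow by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The point $u$ belongs to the annulus of the theorem if and only if $|1/w|\le R$. By \eqref{ZQ}, assertions (a) and (b) therefore follow once we show that, for $M\ge1$,
\begin{equation}\label{goal}
Q_M(q)\ne0\qquad\text{whenever } |q|\le R\text{ and }q\ne\pm1 .
\end{equation}

\emph{The open disc.} Let $r<R$. The product in \eqref{theta} has no zero in $|q|\le r$, so the same is true of $Q_L$ for some large $L>M$. By \eqref{polar} and Lemma \ref{Lag}, none of $Q_{L-1},Q_{L-2},\dots,Q_M$ vanishes in $|q|<r$. Since $r<R$ and $M$ are arbitrary, all the polynomials $Q_M$ are zero-free in $|q|<R$.

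\emph{The boundary.} Suppose that $Q_M(q)=0$ with $|q|=R$. Applying Lemma \ref{Lag} to $Q_{M+1}$ shows that $Q_{M+1}(q)=0$, and by induction
\begin{equation}\label{all}
Q_L(q)=0\qquad\text{for all }L\ge M.
\end{equation}
Put $g(m)=(-1)^m\chi_mq^{e_m}$ for $m\in\Z$, so that $g(-m-\eps)=(-1)^\eps g(m)$. Let $p_L(t)$ be the polynomial of degree at most $2L+\eps$ that interpolates $g$ on $\{-L-\eps,\dots,L\}$. It has the same symmetry as $g$, so it contains only powers of $t+\eps/2$ of parity $\eps$. Its coefficient of degree $2L+\eps$ is a multiple of the finite difference
\[
\sum_{m=-L-\eps}^{L}(-1)^m\binom{2L+\eps}{L-m}\,g(m)\;=\;2\binom{2L+\eps}{L}\,Q_L(q).
\]
By \eqref{all}, for $L\ge M$ the degree of $p_L$ is thus at most $2L+\eps-2$, which forces $p_L=p_{L-1}$. Hence $g$ agrees with a single polynomial on all of $\Z$.

On the other hand, \eqref{chi} gives
\begin{equation}\label{gb}
|g(m)|\;\le\;\nu_m\,R^{m(m-1)}\qquad\text{for }m\ge0,
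\end{equation}
so this polynomial has degree at most $\eps$. Its symmetry and the value $g(0)=\nu_0$ then imply $g(m)=\nu_m$ for all $m\ge0$. Taking $m=2$ in \eqref{gb}, we get $R=1$, that is, $|u|=|q|=1$. The equation $g(1)=\nu_1$ now reads
\[
(\eps-2\Re u)\,q^{1+\eps}\;=\;2+\eps .
\]
If $\eps=0$, then $q$ is real. If $\eps=1$, comparing moduli gives $u=-1$, and then $q^2=1$. In both cases $q=\pm1$, which proves \eqref{goal}.

It remains to deduce the last assertion. Choose $w$ with $w^{-2}=y$. By (a), (b) and the symmetry $u\mapsto1/u$, the polynomial $Z_N(\cdot,w)$ has $M$ zeros in $|u|<|w|^{-1-\eps}$ and $M$ zeros in $|u|>|w|^{1+\eps}$. If $\eps=1$, the remaining zero is $-1$. In view of \eqref{Z}, this is \eqref{S} for $k=M$ and $k=M+\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem \ref{T1}, the only possible zeros with $|w|\ge1$ are $w=\pm1$. At these points we have $Z_N(u,1)=(1+u)^N$ and $Z_N(u,-1)=(1+(-1)^{N-1}u)^N$.
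\end{proof}

\subsection{Asymptotic behaviour}\label{sec:asym}

Both Theorem \ref{T1} and Corollary \ref{C1} are sharp for large $N$.

\begin{proposition}
\begin{enumerate}
\item[(a)] Fix $|w|>1$ and $\eps\in\{0,1\}$. As $M\to\infty$, the polynomial $Z_{2M+\eps}(\cdot,w)$ has zeros converging to $-w^{1+\eps}$ and to $-w^{-1-\eps}$.
\item[(b)] For $M\ge1$, let $\varrho_M$ be the largest modulus of a zero of $Z_{2M+1}(1,\cdot)$. Then $\varrho_M\le\varrho_{M+1}<1$ and $\varrho_M\to1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{ZQ}, \eqref{theta} and Hurwitz's theorem in the variable $u$. In (b), the monotonicity follows from \eqref{polar} and Lemma \ref{Lag}, and the upper bound from Corollary \ref{C1}. The polynomial $Z_{2M+1}(1,\cdot)$ has degree $M(M+1)$, constant term $2$ and leading coefficient $2\binom{2M+1}{M}$. Taking the geometric mean of the moduli of its zeros, we obtain
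\[
\varrho_M\;\ge\;\binom{2M+1}{M}^{-1/(M(M+1))}\;\longrightarrow\;1.\qedhere
\]
\end{proof}

\begin{remark}
(a) Comparing coefficients gives
\[
F(x,y)\,F(ux,y)\;=\;\sum_{N\ge0}y^{N(N-1)/2}\,Z_N(u,1/y)\,\frac{x^N}{N!}\,.
\]
By Corollary \ref{C1}, no Taylor coefficient of $F(\cdot,y)^2$ vanishes when $0<|y|<1$. This fails for the cube, which corresponds to the three-state Potts model: the coefficient of $x^3/3!$ in $F(x,y)^3$ is $6+18y+3y^3$, which has a zero in $(-\frac13,0)$.

\medskip
(b) Replace $\binom Nn$ in \eqref{Z} by $\binom Nn^p$, where $p\ge1$ is an integer. Then $c_{M,m}$ becomes $c_{M,m}^p$, the limit \eqref{theta} is unchanged, and passing from $M$ to $M-1$ amounts to applying Lemma \ref{Lag} $p$ times with $d=e_M$. For $|w|>1$, parts (a) and (b) of Theorem \ref{T1} thus remain true in the open annuli.
\end{remark}

\section{The case $|y|\le\frac12$}\label{sec:half}

The definition \eqref{P} gives the two identities
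\begin{equation}\label{rec}
\partial_xP_N(x,y)=N\,P_{N-1}(xy,y),\qquad P_N(x,y)=P_{N-1}(x,y)+x\,P_{N-1}(xy,y).
\end{equation}
Let $\xi_1,\dots,\xi_{N-1}$ be the zeros of $P_{N-1}(\cdot,y)$, again in order of nondecreasing modulus. By the first identity, the critical points of $P_N(\cdot,y)$ are the numbers $\eta_k=\xi_k/y$. The following proposition contains the first case of Theorem \ref{T2}.

\begin{proposition}\label{inter}
For $N\ge2$ and $0<|y|\le\frac12$, one has
\begin{equation}\label{I}
|x_k|\;<\;|\xi_k|\;<\;|y|\,|x_{k+1}|,\qquad k=1,\dots,N-1.
\end{equation}
\end{proposition}

\begin{proof}
We first check \eqref{I} for small $y$. For $1\le k\le N$, as $y\to0$,
\[
y^{k(k-1)/2}P_N(sy^{1-k},y)\;=\;\sum_{n=0}^N\binom Nn s^n\,y^{(n-k)(n-k+1)/2}\;\longrightarrow\;\binom N{k-1}s^{k-1}+\binom Nks^k .
\]
By Hurwitz's theorem, $P_N(\cdot,y)$ has a zero asymptotic to $-ky^{1-k}/(N-k+1)$. These $N$ zeros have different orders of magnitude, so they are $x_1,\dots,x_N$. The same applies to $P_{N-1}$. After multiplication by $|y|^{k-1}$, the three members of \eqref{I} therefore converge to
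\[
\frac{k}{N-k+1}\;<\;\frac{k}{N-k}\;<\;\frac{k+1}{N-k}\,.
\]

The ordered moduli depend continuously on $y\ne0$, and the set $0<|y|\le\frac12$ is connected. It thus suffices to show that, on this set, the weak form of \eqref{I} for all $k$ implies the strict form. Furthermore, the symmetry $u\mapsto1/u$ gives
\[
|x_kx_{N+1-k}|=|y|^{1-N}\qquad\text{and}\qquad|\xi_k\xi_{N-k}|=|y|^{2-N}.
\]
Hence the left inequality in \eqref{I} for the index $k$ is equivalent to the right one for the index $N-k$. So we assume the weak inequalities, and we only have to prove that
\[
\beta_k:=\eta_k/x_{k+1}\quad\text{satisfies}\quad|\beta_k|<1\qquad\text{for all }k.
\]

By assumption $|x_j|\le\frac12|x_{j+1}|$. The zeros of $P_N(\cdot,y)$ are thus simple, and $\eta_k$ is not one of them. Therefore $\sum_j\eta_k/(\eta_k-x_j)=0$, which we rewrite as
\begin{equation}\label{crit}
\frac{\beta_k}{1-\beta_k}\;=\;\sum_{m=1}^{k}\frac1{1-x_{k+1-m}/\eta_k}\;-\;\sum_{m=1}^{N-k-1}\frac{\eta_k/x_{k+1+m}}{1-\eta_k/x_{k+1+m}}\,.
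\end{equation}
The inequality $|\beta_k|<1$ holds if and only if the real part of \eqref{crit} exceeds $-\frac12$. The weak inequalities also give
\begin{equation}\label{geo}
\left|\frac{x_{k+1-m}}{\eta_k}\right|\le2^{-m}\qquad\text{and}\qquad\left|\frac{\eta_k}{x_{k+1+m}}\right|\le\left|\frac{x_{k+1}}{x_{k+1+m}}\right|\le2^{-m}.
\end{equation}

Write $D[a,b]$ for the closed disc with diameter $[a,b]\subset\R$, so that $D[a,b]+D[c,d]=D[a+c,b+d]$. For $|z|\le s<1$, we have
\begin{equation}\label{disc}
\frac1{1-z}\in D\Big[\frac1{1+s},\frac1{1-s}\Big]\qquad\text{and}\qquad-\frac z{1-z}\in D\Big[-\frac s{1-s},\frac s{1+s}\Big].
\end{equation}
We will use three numerical bounds, in each of which the tail is compared with a geometric series of ratio $\frac12$:
\begin{align*}
\sum_{m\ge1}\frac1{2^m-1}&\;\le\;1+\frac13+\frac17+\frac1{15}+\frac2{31}\;<\;1.61,\\
\sum_{m\ge1}\frac1{2^m+1}&\;\le\;\frac13+\frac15+\frac19+\frac18\;<\;0.77,\\
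\sum_{m\ge1}\frac{0.81}{2^m-0.81}&\;\le\;\frac{81}{119}+\frac{81}{319}+\frac{81}{719}+\frac{162}{1519}\;<\;1.16 .
\end{align*}

If $k\ge2$, then \eqref{crit}--\eqref{disc} yield
\[
\Re\frac{\beta_k}{1-\beta_k}\;\ge\;\frac23+\frac45-1.61\;>\;-0.15,
\]
so $|\beta_k|<1$. If $k=1$ and $N=2$, the second sum in \eqref{crit} is empty and the real part is at least $\frac23$.

There remains the case $k=1$ and $N\ge3$, for which we first improve the bound on $\beta_2$. By \eqref{crit}--\eqref{disc},
\[
\frac{\beta_2}{1-\beta_2}\;\in\;D\Big[\frac23+\frac45-1.61,\ 2+\frac43+0.77\Big]\;\subset\;D[-0.15,\,4.2].
\]
The map $t\mapsto t/(1+t)$ sends the last disc onto $D[-\frac3{17},\frac{21}{26}]$, so $|\beta_2|<0.81$. It follows that
\[
|x_2|\;\le\;|\xi_2|\;=\;|y\beta_2x_3|\;\le\;\tfrac12\cdot0.81\,|x_3|,
\]
and hence $|\eta_1/x_{2+m}|\le0.81\cdot2^{-m}$ for $m\ge1$. Using this in \eqref{crit} with $k=1$, we obtain
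\[
\Re\frac{\beta_1}{1-\beta_1}\;\ge\;\frac23-1.16\;>\;-\frac12,
\]
which completes the proof.
\end{proof}

\section{The case $y<0$}

Negative parameters can be reduced to positive ones. Since $(-1)^{n(n-1)/2}=\Re i^n+\Im i^n$, for real $x$ and $r$ we have
\[
P_N(x,-r)\;=\;\Re P_N(ix,r)+\Im P_N(ix,r).
\]
If $P_N(ix,r)\ne0$ and $\Theta$ is any determination of its argument, this reads
\begin{equation}\label{phase}
P_N(x,-r)\;=\;\sqrt2\;|P_N(ix,r)|\,\sin\Big(\Theta+\frac\pi4\Big).
\end{equation}
The next lemma is known, see \cite{BDM13,Sokal}. We include its short proof.

\begin{lemma}\label{real}
For $0<r\le1$, one has $P_N(x,r)=\prod_{j=1}^N(1+x/a_j)$, where $a_j>0$ and $a_j\le ra_{j+1}$. The last inequalities are strict if $r<1$.
\end{lemma}

\begin{proof}
The cases $r=1$ and $N=1$ are clear. Let $r<1$, and suppose that $p(t)=P_{N-1}(-t,r)$ has positive zeros $b_1,\dots,b_{N-1}$ with $b_j<rb_{j+1}$. Put $b_0=0$ and $b_N=\infty$, so that $p$ has sign $(-1)^k$ on $(b_k,b_{k+1})$. By \eqref{rec}, we have $P_N(-t,r)=p(t)-t\,p(rt)$. This has sign $(-1)^k$ both at $t=b_k$ and at $t=b_k/r$, for $0\le k\le N-1$, and sign $(-1)^N$ for large $t$. It therefore has a zero $a_k\in(b_{k-1}/r,\,b_k)$ for each $k=1,\dots,N$. For $k<N$, this gives $a_k<b_k<ra_{k+1}$.
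\end{proof}

For $0<r\le1$ and $x\in\R$, an argument of $P_N(ix,r)$ is consequently given by
\begin{equation}\label{Th1}
\Theta(x,r)\;=\;\sum_{j=1}^N\arctan\frac{x}{a_j}\,.
\end{equation}

\subsection{End of the proof of Theorem \ref{T2}}\label{sec:neg}

Let $y=-r$ with $0<r\le1$. The function $\Theta(\cdot,r)$ is odd and increases from $-N\pi/2$ to $N\pi/2$. By \eqref{phase}, the polynomial $P_N(\cdot,y)$ vanishes where this function takes one of the values $(-1)^k(2k-1)\pi/4$, $k=1,\dots,N$. This accounts for all its zeros, and so
\[
\Theta(|x_k|,r)\;=\;(2k-1)\,\frac\pi4 .
\]
For $s>0$, Lemma \ref{real} gives
\[
\Theta(s,r)-\Theta(rs,r)\;=\;\arctan\frac s{a_1}-\arctan\frac{rs}{a_N}+\sum_{j=1}^{N-1}\Big(\arctan\frac s{a_{j+1}}-\arctan\frac{rs}{a_j}\Big)\;<\;\frac\pi2,
\]
because every term of the last sum is nonpositive. Taking $s=|x_{k+1}|$, we find $\Theta(r|x_{k+1}|,r)>\Theta(|x_k|,r)$, which is \eqref{S}.\qed

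\subsection{Proof of Theorem \ref{T3}}\label{sec:T3}

Fix $x\ge1$. Clearly $P_N(x,y)>0$ for $y\ge0$. As a polynomial in $r$,
\[
P_N(x,-r)\;=\;(1+Nx)-\binom N2x^2r-\binom N3x^3r^3+\binom N4x^4r^6+\cdots
\]
has $\lfloor N/2\rfloor$ sign changes. By Descartes' rule, it has at most $\lfloor N/2\rfloor$ positive zeros, counted with multiplicity. To find that many, we extend \eqref{Th1} to a continuous argument of $P_N(ix,r)$ on the whole half-line $r\ge0$.

The numbers $1/a_j$ are the zeros of the monic polynomial $t^NP_N(-1/t,r)$. They depend continuously on $r\in[0,1]$ and equal $N,0,\dots,0$ at $r=0$. Hence \eqref{Th1} is continuous on $[0,1]$, with
\[
\Theta(x,0)=\arctan(Nx)<\frac\pi2\qquad\text{and}\qquad\Theta(x,1)=N\arctan x .
\]

For $r\ge1$, we apply the Lee--Yang theorem with $w=r^{-1/2}$. By \eqref{Z}, the zeros $\zeta_1,\dots,\zeta_N$ of $P_N(\cdot,r)$ all have modulus $r^{-(N-1)/2}$, and
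\[
P_N(ix,r)\;=\;r^{N(N-1)/2}\,(ix)^N\prod_{j=1}^N\Big(1+\frac{i\zeta_j}x\Big).
\]
Each factor of the product has positive real part, since $|\zeta_j|<x$ if $r>1$ and $\zeta_j=-1$ if $r=1$. Using principal arguments, we may therefore define a continuous argument of $P_N(ix,r)$ on $[1,\infty)$ by
\[
\Theta(x,r)\;=\;\frac{N\pi}2+\sum_{j=1}^N\operatorname{Arg}\Big(1+\frac{i\zeta_j}x\Big).
\]
At $r=1$, it equals $N\pi/2-N\arctan(1/x)=N\arctan x$, so the two definitions match. As $r\to\infty$, all the $\zeta_j$ tend to $0$ and $\Theta(x,r)\to N\pi/2$.

By the intermediate value theorem, $\Theta(x,\cdot)$ takes on $(0,\infty)$ each of the values
\[
j\pi-\frac\pi4,\qquad j=1,\dots,\lfloor N/2\rfloor .
\]
By \eqref{phase}, this produces $\lfloor N/2\rfloor$ distinct negative zeros of $P_N(x,\cdot)$. Descartes' bound then shows that they are simple, that there are no others, and that each of these values is taken exactly once.

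Finally, let $x=1$, so that $\Theta(1,1)=N\pi/4$. The value $j\pi-\pi/4$ is taken at a point $r<1$ if and only if $4j-1<N$, that is, $j\le\lfloor N/4\rfloor$.\qed

\begin{remark}
Some lower bound on $x$ is needed in Theorem \ref{T3}. With $r=\lambda x^{-2/3}$, we have
\[
P_4(x,-r)\;=\;1+4x-6x^{4/3}\lambda-4x\lambda^3+\lambda^6\;\ge\;(1+\lambda^6)(1-6x^{4/3}-4x)
\]
for all $\lambda\ge0$. Thus $P_4(x,\cdot)$ has no real zero when $0<x\le\frac1{10}$.
\end{remark}

\end{document}
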